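# A simpler proof of the Li–Liu nonvanishing theorem for Chow groups of unitary Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved that, for suitable cuspidal representations $\pi$ of $\mathrm U(r,r)$, a simple central zero of $L(s,\pi)$ forces a localized Chow group of a unitary Shimura variety to be nonzero. They assume a hypothesis on Galois representations. We give a shorter proof that does not need this hypothesis. The product formula replaces the height pairing, and one Eichler–Shimura relation replaces the cohomological vanishing theorems.

## 1. The theorem

Let $E/F$ be a CM extension that is unramified at all finite places and split above $2$. In particular $F\ne\mathbb Q$. Put $n=2r$ and $G=\mathrm U(r,r)$. As in [LL1, Assumption 1.3], let $\pi$ be a cuspidal representation of $G(\mathbb A_F)$ such that:

- at infinite places, $\pi_v$ is the holomorphic discrete series with parameter $\{\frac{n-1}2,\dots,\frac{1-n}2\}$;
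- at finite places $\pi_v$ is tempered, and at split places it is a principal series;
- at inert places $\pi_v$ is unramified, except on a finite set $S$ of places unramified over $\mathbb Q$, where it is almost unramified in the sense of [Liu2].

Assume $|S|$ is odd, so that $L(\frac12,\pi)=0$. Let $V$ be the totally positive incoherent hermitian space of rank $n$ whose finite nonsplit localizations are those in $S$. Put $H=\mathrm U(V)$. Let $X_L/E$ be the associated projective Shimura varieties, of dimension $2r-1$.

Let $R$ be a finite set of finite places containing the split places where $\pi$ ramifies. For $v\notin R$, let $L_v$ be the stabilizer of a lattice $\Lambda_v\subset V_v$, almost self-dual if $v\in S$ and self-dual otherwise. The representation $\pi$ defines a character $\chi$ of the spherical Hecke algebra $\mathbb T$ of $H$ away from $R$, with coefficients in $\mathbb Q^{\rm ac}$. Put $\mathfrak m=\ker\chi$.

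**Theorem.** *Suppose that $L'(\frac12,\pi)\ne0$ and that $R$ contains at least two split places. Then*
$$\varinjlim_{L_R}\big(\mathrm{CH}^r(X_{L_RL^R})^0_{\mathbb Q^{\rm ac}}\big)_{\mathfrak m}\neq0 .$$
*More precisely, a homologically trivial combination of special cycles has nonzero image.*

### Previous results

This is the main theorem of Li and Liu [LL1, Theorem 1.5]. They prove it under their Hypothesis 6.6, which describes the Galois action on the cohomology of $X_L$. Their sequel [LL2] allows more ramification by the same method, and still needs the hypothesis when $S\ne\emptyset$. See [Chi] for further work at ramified places.

Raum [Ra] proves modularity of Kudla's generating series. This removes a different hypothesis from the arithmetic inner product formula [LL1, Theorem 1.7]. For $r=1$, a simplified proof of that formula is indicated in [Liu3]. I know of no proof of the Theorem for general $r$ other than by the method of [LL1].

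### What is new

We prove the Theorem without Hypothesis 6.6, and make the following replacements.

| Step | In [LL1] | Here |
|---|---|---|
| Global pairing | Beilinson's $\ell$-adic height and its comparison with intersection numbers | The product formula |
| Homological triviality | Endoscopic classification | Proposition 3 |
| Places in $R$ | Igusa varieties, Caraiani–Scholze | Proposition 3 |
| Places in $S$ | Weight spectral sequence, Arthur's multiplicity formula, Hypothesis 6.6, almost self-dual Kudla–Rapoport formula | Proposition 3, Lemmas 5 and 7 |
| Infinite places | Harmonic Green currents, convergence estimates, Millson's theorem | The error term is a theta series |
| Test functions | $L^p$ Fourier analysis | Lemma 4 |

No result proved in [LL1] or [LL2] is used. We keep the earlier foundations on which [LL1] rests: the doubling method, integral models, the self-dual Kudla–Rapoport formula and its archimedean analogue. We compute no heights, so we do not reprove the inner product formula.

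The idea is as follows. Suppose a suitable special cycle is rationally trivial. Its arithmetic extension is then equivalent to a sum of vertical cycles and smooth forms. A Hecke operator removes the vertical cycles at bad places, apart from supersingular ones. Intersecting what remains with special cycles gives classical theta series. These are orthogonal to $\pi$ because $L(\frac12,\pi)=0$. But the same intersection numbers are Fourier coefficients of a kernel for $L'(\frac12,\pi)$.

The comparison with an Eisenstein series follows Kudla, [Liu1] and [LL1]. The use of regular test functions, and the recognition of error terms as theta series, go back to [KRY] and [YZZ]. Lemma 1 adapts the usual proof of congruence relations [HT, Mo, BW]. A related use of Frobenius on cycles in Kuga–Sato varieties appears in [Du].

## 2. Conventions and quoted results

Removing the inert places from $R$ only strengthens the Theorem, so assume that all places in $R$ split. The transition maps are injective, so one level suffices. For $v\in R$ we take $L_v$ to be a sufficiently deep principal congruence subgroup. Cycles have complex coefficients, and pairings are conjugate-linear in the second variable.

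Write $T(x)$ for the Gram matrix of a tuple $x$, and $\omega$ for the Weil representation on $\mathcal S(V^r)$. The Siegel parabolic $P_G$ acts through the operators
$$\phi\mapsto|\det a|_E^r\,\phi(xa),\qquad \phi\mapsto\psi(\operatorname{tr}bT(x))\,\phi(x).$$
At infinite places we always use the Gaussian and omit it from the notation. Strong approximation for $\mathrm{SU}(r,r)$ and weak approximation for $\mathrm U(1)$ show that
$$G(F)\,P_G(\mathbb A_F^{\infty,S})\,G(F_\infty)\ \text{ is dense in }G(\mathbb A_F).\tag{1}$$

For an inert or infinite place $u$ of $E$, let $V^u$ be the hermitian space over $E$ that differs from $V$ only at $u$, with signature $(n-1,1)$ there if $u\mid\infty$. It is anisotropic.

### A. The doubling method

See [Ya], [Liu1, §2], [Liu2] and [Gar].

**(A1)** A function $\Phi=\phi_1\otimes\bar\phi_2\in\mathcal S(V^n)$ defines a standard Siegel–Weil section $\Psi_\Phi(s)$ on $\mathrm U(n,n)$. Let $\Psi(s)$ be any holomorphic section, standard at infinity, with $\Psi(0)=\Psi_\Phi(0)$. Let $\mathcal E(g_1,g_2)$ be the derivative at $s=0$ of its Eisenstein series, restricted to $G\times G$.

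Since $L(\frac12,\pi)=0$, the doubling identity shows that the projection of $\mathcal E$ to $\pi$ in the variable $g_1$ depends only on $\Psi(0)$. It equals
$$\mathcal K(\phi_1,\phi_2)=L'(\tfrac12,\pi)\bigotimes_v\mathcal K_v(\phi_{1v},\phi_{2v})\in\pi\otimes\bar\pi .$$
Up to a nonzero normalizing constant, $\mathcal K_v$ represents the absolutely convergent form
$$(\xi_1,\xi_2)\mapsto\int_{G(F_v)}\langle\omega(g)\phi_{1v},\phi_{2v}\rangle\,\overline{\langle\pi_v(g)\xi_1,\xi_2\rangle}\,dg .$$
The map $\mathcal K$ is equivariant for two copies of $G(\mathbb A_F^\infty)$. Its values are cusp forms, holomorphic in $g_1$ and antiholomorphic in $g_2$.

**(A2)** The tensor $\mathcal K_v$ is nonzero for Gaussians, and for $\phi_{1v}=\phi_{2v}=1_{\Lambda_v^r}$ when $v\notin R$. For $v\notin R$, the $G(F_v)$-span of $1_{\Lambda_v^r}$ is stable under the spherical Hecke algebra of $H(F_v)$. In either variable, $\mathcal K_v$ transforms under this algebra by $\chi$ or $\bar\chi$, according to convention. Chow groups and their Hecke action are defined over $\mathbb Q$, so the Theorem is unchanged by conjugating $\chi$. We may therefore assume that applying $t\in\mathbb T\smallsetminus\mathfrak m$ multiplies $\mathcal K$ by a nonzero scalar.

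The Satake parameters of $\chi$ are unitary. For $v\in S$ this follows from [Liu2, Theorems 1.2 and 1.3], since temperedness prevents poles of $L(s,\pi_v)$ in $\operatorname{Re}s>0$.

**(A3)** By the Rallis inner product formula and $L(\frac12,\pi)=0$, every theta series on $G$ attached to an anisotropic hermitian space of rank $n$ over $E$ is orthogonal to $\pi$.

### B. Models and special cycles

See [RSZ, §§3–4] and [LZ, §§11, 13].

**(B1)** For nonsingular $T\in\mathrm{Herm}_r(F)$ and $L$-invariant $\phi$, there is a special cycle $Z_T(\phi)$ of codimension $r$ on $X_L$. It is zero unless $T$ is totally positive. The map $\phi\mapsto Z_T(\phi)$ is $H(\mathbb A_F^\infty)$-equivariant on the tower.

**(B2)** Let $u$ be a finite place of $E$ above $v$ and $p$. There are a finite unramified extension $K/E_u$ and an abelian scheme $A_0/O_K$ with complex multiplication by $E$, both independent of $L_R$. We enlarge $K$ so that $r!$ divides $k=[K:E_u]$.

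The variety $X_L\otimes K$ has a regular flat projective model $\mathcal X=\mathcal X_u$, which is smooth if $v\notin R\cup S$. It classifies polarized $O_E$-abelian schemes $(A,\lambda)$ with the following properties and level data.

- At the embedding $\iota:E\to K$ and its conjugate $\bar\iota$, the ranks of $\operatorname{Lie}A_0$ are $(1,0)$ and those of $\operatorname{Lie}A$ are $(n-1,1)$. At other embeddings, the ranks for $A$ are $n$ times those for $A_0$.
- For $v'\mid p$ with $v'\ne v$, we have $A[v'^\infty]\cong A_0[v'^\infty]^n$ at geometric points and on their deformations. Thus $\operatorname{Hom}_{O_E}(A_0[v'^\infty],A[v'^\infty])$ is a local system for every finite $v'\neq v$. These local systems carry an $L^v$-level structure.
- If $v$ splits, then $A_0[\bar u^\infty]$ is étale. The group $\mathcal G=A[\bar u^\infty]$ has dimension one and carries a Drinfeld level structure.
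- If $v$ is inert, put $\mathcal G=A[v^\infty]$. The kernel of $\lambda$ on $\mathcal G$ has order $q_v^2$ for $v\in S$, and is trivial otherwise.

On the generic fibre, $H(F_v)$ acts by changing the Tate lattice. The cycle $Z_T(\phi)$ is the locus of quasi-homomorphisms $x:A_0^r\to A$ with Gram matrix $T$, weighted by $\phi$.

**(B3)** For inert $v$, the completion of $\mathcal X\otimes O_{\breve K}$ along its supersingular locus is
$$\mathrm U(V^u)(F)\backslash\big(\mathcal N\times H(\mathbb A_F^{\infty,v})/L^v\big).$$
Here $\mathcal N$ is a Rapoport–Zink space whose reduced components are projective. Elements $x\in V^u_v$ are quasi-homomorphisms $A_0[v^\infty]\to\mathcal G$. For $x\neq0$, the loci where $x$, respectively $\lambda x$, is a homomorphism are Cartier divisors $\mathcal Z(x)$ and $\mathcal Y(x)$. Their global analogues are étale locally Cartier divisors on $\mathcal X$ [KR, Cho, Zh].

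### C. Local Siegel–Weil formulas

**(C1)** Let $U$ be a hermitian space of rank $m$ at a finite place $v$, with an open compact subgroup $L_v\subset\mathrm U(U)$. Take $\Phi\in\mathcal S(U^m)^{L_v}$ and a nonsingular $T$ of size $m$. The Whittaker function $W_T(s,\Phi)$ vanishes at $s=0$ unless $U$ represents $T$, and
$$W_{T(x)}(0,\Phi)=c_v\sum_{h\in\mathrm U(U)/L_v}\Phi(h^{-1}x)$$
for a constant $c_v\ne0$. Put $W^\natural=W/c_v$.

For integers $s\ge0$, the value $W_T(s,\Phi)$ is a fixed constant times a local density. To define it, add $s$ hyperbolic planes to $U$ and extend $\Phi$ by the characteristic function of their self-dual lattice. Push $\Phi\,dx$ forward along the Gram map and evaluate its density at $T$. See [KR], [LZ, §12].

At infinite places, define $c_v$ by $W_T(0)=c_ve^{-2\pi\operatorname{tr}T}$ for $T>0$. For $U=V_v$, put $c=\prod_vc_v$, regularized by the usual abelian $L$-values.

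**(C2)** [LZ, Theorem 3.4.1] Let $v$ be inert and let $\Lambda\subset U$ be self-dual. For a basis $x$ of the other hermitian space of rank $m$,
$$W^{\natural\,\prime}_{T(x)}(0,1_{\Lambda^m})=\log q_u\cdot\mathcal Z(x_1)\cdots\mathcal Z(x_m).$$
The intersection number is taken on the smooth Rapoport–Zink space $\mathcal N_m$.

**(C3)** See [Liu1, Theorems 4.17 and 4.20], [GaS, §§4–5], and [LZ, §15] for the normalization. Let $u\mid\infty$, let $g\in G(F_\infty)$, and let $T$ be nonsingular of size $r$ and any signature. Write $w_T(g)$ for the holomorphic Whittaker function, which is $\omega(g)$ applied to the Gaussian, regarded as a function of the Gram matrix.

There is a Green current $\mathfrak g_T(g,\phi)$ for $Z_T(\phi)$ on $X_u=X_L\otimes_{E,u}\mathbb C$. Its curvature times $w_T(g)$ is the $T$-th coefficient of the Kudla–Millson theta series $\theta^{\rm KM}_u(g,\phi)$ of $V^u$.

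Suppose $\phi_1\otimes\bar\phi_2$ is supported on bases at some finite place. Consider the nonsingular matrices of size $n$ with diagonal blocks $T_1,T_2$ that $V$ fails to represent only at $u$. Their total contribution to $\mathcal E(g_1,g_2)$ is
$$c\,w_{T_1}(g_1)\overline{w_{T_2}(g_2)}\int_{X_u}\mathfrak g_{T_1}(g_1,\phi_1)*\overline{\mathfrak g_{T_2}(g_2,\phi_2)} .$$

### D. The product formula

See [GiS, §4.2] and [Gu]. A $K_1$-chain of dimension $d$ is a formal combination of nonzero rational functions on $d$-dimensional subvarieties. Taking divisors commutes with proper push-forward, and Hecke correspondences act on such chains.

Let $f$ be a chain of dimension $r$ on $X_L$. Let $Z$ be a cycle of codimension $r$ disjoint from $\operatorname{div}f$. Choose extensions $\mathcal Z_u$ of $Z$ to the models $\mathcal X_u$, and Green currents $\mathfrak g_u$. Then
$$\sum_{u\nmid\infty}\log q_u\,\big(\mathcal Z_u\cdot\operatorname{div}_{\mathcal X_u}f\big)+\sum_{u\mid\infty}\int_{X_u}\mathfrak g_u*\overline{(-\log|f|^2)}=0.\tag{2}$$
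Indeed, for integral coefficients the local terms are $\log q_u\cdot\operatorname{ord}_u f(Z)$ and $-\log|f(Z)|^2$, for a single element $f(Z)\in E^\times$.

## 3. Frobenius kills vertical cycles

Fix $u\mid v$, with $v$ split or in $S$, and put $H_v=H(F_v)$. Let $Y$ be the special fibre of $\mathcal X$, and let $\mathrm{Fr}$ be its $Q$-Frobenius, where $Q=q_u^k$. Let $Y^{\rm ss}$ be the supersingular locus if $v\in S$, and the empty set if $v$ splits.

Let $\mathcal O\supset O_K$ be a complete discrete valuation ring with algebraically closed residue field $\kappa$. Let $y$ be a point of $X_L$ over an algebraic closure of $\operatorname{Frac}\mathcal O$, equipped with a full level structure at $v$. For $h\in H_v$, let $\rho(h)\in Y(\kappa)$ be the reduction of $yh$.

**Lemma 1.** *If $\rho(1)\notin Y^{\rm ss}$, there are a parabolic subgroup $P=MN$ of $H_v$ and a central element $\tau\in M$ such that*
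$$\rho(\nu h)=\rho(h),\qquad\rho(\tau h)=\mathrm{Fr}\,\rho(h)\qquad(\nu\in N,\ h\in H_v).$$
*Up to conjugacy, $(P,\tau)$ belongs to a finite list independent of $y$ and $L_R$. We have $\delta_P(\tau)=Q^{\pm(n-j)}$ with $1\le j<n$, and $j=1$ if $v$ splits.*

*Proof.* Let $\alpha\in E$ be the Frobenius endomorphism of the special fibre of $A_0$. At any point of $Y(\kappa)$, the quasi-isogeny $\alpha^{-1}\mathrm{Frob}:A\to A^{(Q)}$ preserves the polarization and the level structures away from $v$. So $\rho(h)$ and $\mathrm{Fr}\,\rho(h)$ both arise from $\rho(1)$ by quasi-isogenies supported at $v$. It suffices to compare them on $\mathcal G$ and its level structure. Write $\mathcal G_h$ for the group attached to $yh$.

*Split case.* Identify the rational Tate module of $\mathcal G$ with $F_v^n$. Let $U\ne0$ be the subspace coming from the connected part.

Over $\kappa$, each $\mathcal G_h$ is the product of its connected and étale parts. The étale part, together with the Drinfeld structure, is determined by the map $x\mapsto hx\bmod U$. The connected part has dimension one. Its quasi-isogeny is therefore determined by its height, that is, by the volume of $hO_{F_v}^n\cap U$. Frobenius preserves the first datum and changes the second by a fixed factor $Q^{\pm1}$.

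Let $P$ be the stabilizer of a line in $U$. Let $\tau$ act by $\varpi^{\pm k}$ on that line, with the matching sign, and by $1$ on a complement. Then $N$ changes neither datum, and $\tau$ has the same effect as Frobenius.

*Inert case.* Here $E_u/\mathbb Q_p$ is unramified. Consider the module of $O_E\otimes W(\kappa)$-linear maps from the Dieudonné module of $A_0[v^\infty]$ to that of $\mathcal G_\kappa$. It is a sum of lattices of rank $n$, indexed by the embeddings of $E_u$. By the signature condition, Frobenius maps each lattice onto the next, with two exceptions. At one the image has colength one in the target, and at the other the target has colength one in the image.

Hence the $q_u$-Frobenius $\varphi$ of each summand $D$ has relative position at most $(1,0,\dots,0,-1)$. Its slopes are not all zero, and they are symmetric because of the polarization. Mazur's inequality and the integrality of break points force them to be $1/j,\ 0,\ -1/j$, with multiplicities $j,\ n-2j,\ j$.

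The break points lie on the Hodge polygon. Katz's theorem [Ka, Theorem 1.6.1] therefore splits $D=D_+\oplus D_0\oplus D_-$ by slopes. Since $\varphi$ is topologically nilpotent of colength one on $D_+$, we have $\varphi^jD_+=pD_+$. The dual statement holds for $D_-$. Thus
$$\varphi^kD=p^{k/j}D_+\oplus D_0\oplus p^{-k/j}D_- .\tag{3}$$
Correspondingly,
$$\mathcal G_\kappa=\mathcal G^1\times\mathcal G^2\times\mathcal G^3,\qquad\mathcal G^2\cong A_0[v^\infty]^{n-2j}.\tag{4}$$
Each outer factor contains one of the two exceptional steps. Label them so that $\mathcal G^1$ carries the $\bar\iota$-part of the Lie algebra.

The subgroups $\mathcal G^1$ and $\mathcal G^1\times\mathcal G^2$ lift to every deformation of $\mathcal G_\kappa$. Indeed, at each embedding, the de Rham homology of either subgroup maps surjectively or split injectively to $\operatorname{Lie}\mathcal G$. These conditions persist across square-zero thickenings. So its intersection with the Hodge filtration remains a direct summand, and Grothendieck–Messing theory applies.

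This gives a filtration on every $\mathcal G_h$. Quasi-isogenies and polarizations respect these filtrations, by rigidity and the distinctness of the slopes. The filtrations therefore all come from one flag $U\subset U^\perp\subset V_v$, with $\dim U=j$. By (4), the reduction of $\mathcal G_h$ is the product of the reductions of its graded pieces. So $\rho(h)$ depends only on the graded lattice of $h\Lambda_v$.

Let $P$ stabilize the flag. Its unipotent radical preserves graded lattices. By (3), Frobenius has the effect of $\tau=(p^{k/j},1,p^{-k/j})^{\pm1}$. Finally, $\delta_P(a)=|\det a|_E^{n-j}$ for $a\in\mathrm{GL}(U)$, which gives the value of $\delta_P(\tau)$. ∎

**Lemma 2.** *For $v\in S$, every geometric point of $Y\smallsetminus Y^{\rm ss}$ lifts to characteristic zero together with all $O_E$-linear homomorphisms from $A_0$ to $A$ and to $A^\vee$.*

*Proof.* Use (4). The kernel of $\lambda$ has $O_E$-length one, so it lies in $\mathcal G^2$, and $\mathcal G^3$ is dual to $\mathcal G^1$. Lift $\mathcal G^1$ with its $O_E$-action, and lift $\mathcal G^3$ as its dual. Lift $\mathcal G^2$ and the factors at the other places above $p$ as powers of the corresponding factors of $A_0[p^\infty]$.

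By slopes, a homomorphism from $A_0[v^\infty]$ lands in the middle factor, so it lifts. Now apply the Serre–Tate theorem. ∎

**Proposition 3.** *Let $d=r$, or let $v$ be split and $d=r-1$. There is an element $z$ of the Bernstein centre of $H_v$, independent of $L_R$ and nonzero on every unitary principal series, with the following property. For each $K_1$-chain $f$ of dimension $d$ on $X_L\otimes K$, the vertical part of $\operatorname{div}_{\mathcal X}(zf)$ is supported on $Y^{\rm ss}$.*

*Proof.* For $(P,\tau)$ in the list of Lemma 1, put $b=Q^d\delta_P(\tau)^{-1/2}$. This positive number is not $1$. If $d=r$, this is because $(n-j)/2<r$. If $v$ splits, it is because $(n-1)/2$ is not an integer.

On the Bernstein components attached to a minimal Levi subgroup $M_0\subset M$, define
$$z_{P,\tau}(\sigma)=\prod_{w}\prod_{\epsilon=\pm1}\big(\omega_\sigma(w\tau^\epsilon w^{-1})-b\big).$$
Here $w$ runs over the Weyl group, and $\omega_\sigma$ is the central character of the representation $\sigma$ of $M_0$. On all other components put $z_{P,\tau}=0$.

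By [Be], this is an element of the Bernstein centre, and its image in the centre of $M$ is divisible by $\tau-b$. It therefore kills the normalized induction of any representation of $M$ on which $\tau$ acts by $b$. It is nonzero at unitary $\sigma$ because $|b|\ne1$.

Let $z$ be the product of these elements over the list. It is invariant under $h\mapsto h^{-1}$. Let $z_L$ be the bi-$L_v$-invariant function through which it acts at level $L$. We have shown that
$$\sum_{h\in H_v/L_v}z_L(h)\,\Xi(h)=0\tag{5}$$
whenever $\Xi$ is right $L_v$-invariant and, for some pair as in Lemma 1, satisfies $\Xi(\nu h)=\Xi(h)$ and $\Xi(\tau h)=Q^d\,\Xi(h)$.

Choose a deeper level $L'$ at $v$ at which the finitely many translations $p_h:X_{L'}\to X_L$ occurring in (5) are defined. Choose a proper flat model $\mathcal X'$ on which they extend to maps into $\mathcal X$, for example the closure of their joint graph. Write $f=p_{1*}f'$. Then $zf=\sum_h z_L(h)p_{h*}f'$. So it suffices to show that $\sum_hz_L(h)p_{h*}[C]$ is supported on $Y^{\rm ss}$ for each $d$-dimensional subvariety $C$ of the special fibre of $\mathcal X'$.

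Let $\kappa_0$ be the function field of $C$, and let $\kappa$ be its algebraic closure. For $x\in Y(\kappa)$ defined over a finite extension $\kappa_1/\kappa_0$, put
$$\operatorname{cyc}(x)=\frac{[\kappa_1:\mathbb F_Q(x)]}{[\kappa_1:\kappa_0]}\,\big[\overline{\{x\}}\big]$$
if the closure has dimension $d$, and put $\operatorname{cyc}(x)=0$ otherwise. Frobenius has degree $Q^d$ on a $d$-dimensional variety, so $\operatorname{cyc}(\mathrm{Fr}\,x)=Q^d\operatorname{cyc}(x)$.

By flatness, the geometric generic point of $C$ is the reduction of a point $y$ as above. Then $p_{h*}[C]=\operatorname{cyc}\rho(h)$. If $\rho(1)$ is supersingular, so is every $\rho(h)$. Otherwise Lemma 1 lets us apply (5) to $\Xi=\operatorname{cyc}\circ\rho$, and the sum is zero. ∎

For $v\in R\cup S$, let $z_v$ be the product, over $u\mid v$, of the elements given by Proposition 3 with $d=r$.

Also fix a split place $v_0\notin R$ and a place of $E$ above it. Let $z_0$ be the corresponding element for $d=r-1$. Then
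$$z_0Z\ \text{ is homologically trivial for every cycle }Z\text{ of codimension }r.\tag{6}$$
To see this, apply Proposition 3 to the chain given by a uniformizer of $K$, as a constant function on $Z$. It says that $z_0Z$ specializes to the zero cycle on a smooth projective model. Smooth proper base change gives (6).

## 4. Test functions at split places

**Lemma 4.** *For $v\in R$, there are $\phi_1\in\mathcal S(V_v^r)$ and $\phi_2\in z_v\mathcal S(V_v^r)$ such that $\phi_1\otimes\bar\phi_2$ is supported on bases of $V_v$ and $\mathcal K_v(\phi_1,\phi_2)\ne0$.*

*Proof.* Put $\mathcal S=\mathcal S(V_v^r)$. Write points of $V_v^r$ as $(a,b)\in M_{n\times r}\times M_{r\times n}$, with $h(a,b)=(ha,bh^{-1})$. Fourier transform in $b$ gives an isomorphism $\phi\mapsto\tilde\phi$ onto $\mathcal S(M_n(F_v))$. The two groups $\mathrm{GL}_n$ act on $\tilde\phi\,|\det|^r$ by left and right translation.

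Let $\sigma$ be $\pi_v$ or its dual, according to the identification of $G(F_v)$ with $\mathrm{GL}_n(F_v)$. It is a unitary principal series. The Godement–Jacquet integral
$$J(\phi)=\int_{\mathrm{GL}_n}\tilde\phi(m)|\det m|^r\sigma(m)\,d^\times m$$
converges and satisfies $J(h\phi)=\sigma(h)J(\phi)$. A change of variables in (A1) identifies $\mathcal K_v(\phi_1,\phi_2)$ with a nonzero multiple of $J(\phi_2)^*J(\phi_1)$. So we need the images of $J(\phi_1)$ and $J(\phi_2)$ not to be orthogonal.

Write $a=\binom{a'}{a''}$ and $b=(b',b'')$ in square blocks. Let $P=MN$ be the upper parabolic subgroup of type $(r,r)$. Let $\mathcal S^+$ consist of the functions supported where $a''$ and $b'$ are invertible. It is $P$-stable. Define $\mathcal S^-$ in the same way using $a'$ and $b''$.

*Claim: the images of the $J(\phi)$, for $\phi\in\mathcal S^+$, span the Jacquet module $\sigma_N$.*

Their span is an $M$-submodule, so it suffices to show that it has nonzero image in every irreducible quotient $\sigma_1\boxtimes\sigma_2$. Here $\sigma_1,\sigma_2$ are unitary principal series, $\sigma=\operatorname{Ind}_P(\sigma_1\boxtimes\sigma_2)$, and the quotient map is evaluation at $1$.

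Take $\tilde\phi=\bigotimes\phi_{ij}$ in square blocks. Then $\phi\in\mathcal S^+$ provided $\phi_{21}$ and $\hat\phi_{12}$ are supported in $\mathrm{GL}_r$. Take $\xi\in\sigma$ supported on the cosets $P\left(\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right)$ with $y$ in a small lattice, with constant value $e_1\otimes e_2$ on these representatives. Integration over the open Bruhat cell shows that $(J(\phi)\xi)(1)$ is a nonzero multiple of
$$\Big(\int\phi_{11}\Big)\,\phi_{22}(0)\cdot J_1(\phi_{12})e_1\otimes J_2(\phi_{21})e_2,$$
where $J_i(\varphi)=\int_{\mathrm{GL}_r}\varphi(m)|\det m|^{r/2}\sigma_i(m)\,d^\times m$.

The operator $J_2(\phi_{21})$ can clearly be made nonzero. So can $J_1(\phi_{12})$, by the local functional equation [GJ], because $\gamma(\frac12,\sigma_1)$ is finite and nonzero. This proves the claim. By symmetry, $\mathcal S^-$ spans the Jacquet module $\sigma_{N^-}$ for the opposite parabolic.

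The claim remains true for $\mathcal S^+\cap z_v\mathcal S$. Indeed, $z_v$ acts on $\mathcal S_N$ through the Bernstein centre of $M$, so it preserves the image of $\mathcal S^+$. Given $\phi\in\mathcal S^+$, let $e$ be averaging over a sufficiently large compact open subgroup of $N$. Then $z_ve\phi=ez_v\phi$ lies in $\mathcal S^+$. Replacing $\phi$ by this function multiplies its images in $\sigma_N$ by $z_v(\sigma)\ne0$.

Put $t=\operatorname{diag}(\varpi1_r,1_r)$. Casselman's perfect pairing between $\sigma_N$ and $\sigma_{N^-}$ [Cas, §4] satisfies
$$\langle\sigma(t^i)\xi_+,\xi_-\rangle=\delta_P(t)^{i/2}\,\langle t^i(\xi_+)_N,(\xi_-)_{N^-}\rangle\qquad(i\gg0).$$
Choose $\phi_+\in\mathcal S^+\cap z_v\mathcal S$, $\phi_-\in\mathcal S^-$ and $\xi_\pm\in\operatorname{im}J(\phi_\pm)$ so that the pairing on the right is nonzero at $i=0$. Since $t$ is invertible on the finite-dimensional space spanned by the $t^i(\xi_+)_N$, that pairing is nonzero for arbitrarily large $i$.

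Take $\phi_1=\phi_-$ and $\phi_2=t^i\phi_+$ for such an $i$. The support condition asks that
$$\begin{pmatrix}a_-'&\varpi^ia_+'\\a_-''&a_+''\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}b_-'&b_-''\\\varpi^{-i}b_+'&b_+''\end{pmatrix}$$
be invertible for all $(a_\pm,b_\pm)\in\operatorname{supp}\phi_\pm$. This holds for large $i$ by compactness. ∎

## 5. Fourier coefficients of the kernel

### Reduction to good reduction at $S$

Let $v\in S$ and $\Lambda=\Lambda_v$. Take $\Phi=1_{\Lambda_1\times\dots\times\Lambda_n}$ with each $\Lambda_i\in\{\Lambda,\Lambda^\vee\}$. For a basis $x$ of $V^u_v$, put $D_i=\mathcal Z(x_i)$ if $\Lambda_i=\Lambda$, and $D_i=\mathcal Y(x_i)$ otherwise. The next lemma is a cancellation law of the kind used in [Cho] and [CHZ].

**Lemma 5.** *If $\Lambda_1=\Lambda^\vee$ and $(x_1,x_1)$ has valuation $-1$, then*
$$W^{\natural\,\prime}_{T(x)}(0,\Phi)=\log q_u\cdot D_1\cdots D_n .$$

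*Proof.* For $i\ge2$, write $x_i=x_i'+\gamma_ix_1$ with $x_i'\perp x_1$. Let $T'$ be the Gram matrix of the $x_i'$. Impose the condition $\gamma_i\in\varpi O_{E_v}$ if $\Lambda_i=\Lambda$, and $\gamma_i\in O_{E_v}$ if $\Lambda_i=\Lambda^\vee$. Put $\epsilon=1$ if all these conditions hold, and $\epsilon=0$ otherwise.

On $D_1$, both $\varpi x_1$ and the adjoint of $x_1$ are homomorphisms. So the orthogonal projector onto $x_1$ is integral. It splits off a copy of $A_0[v^\infty]$ containing $\ker\lambda$. This identifies $D_1$ with the smooth space $\mathcal N_{n-1}$ [Cho, Proposition 5.10]. The restriction of $D_i$ is $\mathcal Z(x_i')$ if $\gamma_i$ satisfies its condition, and is empty otherwise. Hence
$$D_1\cdots D_n=\epsilon\,\mathcal Z(x_2')\cdots\mathcal Z(x_n').$$

Lattices split in the same way. If $y\in\Lambda^\vee$ has norm of valuation $-1$, then $\Lambda=\Lambda'\oplus\varpi O_{E_v}y$ and $\Lambda^\vee=\Lambda'\oplus O_{E_v}y$, with $\Lambda'$ self-dual. This remains true after adding $s$ hyperbolic planes.

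Compute the density in (C1) by first fixing the vector $y$ in the first slot. The norms of valuation $-1$ on $\Lambda^\vee$ have a constant density, independent of $s$. This is because the self-dual summand has volume one and integral norms, while the norm map on units is uniformly distributed. The change of variables from $T$ to $(T_{11},(\gamma_i),T')$ has constant Jacobian on this region. Thus
$$W^\natural_T(s,\Phi)=C\,\epsilon\,W^\natural_{T'}(s,1_{\Lambda'^{\,n-1}}),$$
with $C$ independent of $s$ and $T$.

For $T$ represented by $V_v$, both normalized functions count lattices at $s=0$. The splitting identifies the two counts, so $C=1$. Now differentiate and apply (C2) in rank $n-1$. ∎

### The global identity

For inert $v$ and $0\le j\le r$, let $\phi^j$ be the characteristic function of $(\Lambda_v^\vee)^j\times\Lambda_v^{r-j}$. Call
$$x\mapsto\beta(T(x))\,\phi^j(xa),\qquad\beta\in C_c^\infty(\mathrm{Herm}_r(F_v)),\quad a\in\mathrm{GL}_r(E_v),\tag{7}$$
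a *lattice function*.

The Siegel parahoric subgroup fixes $\phi^0$, and the Weyl elements acting as partial Fourier transforms send $\phi^0$ to multiples of the $\phi^j$. The Iwasawa and Bruhat decompositions therefore show that the $G(F_v)$-span of $\phi^0$ is spanned by lattice functions. By (A2), it contains all Hecke translates of $\phi^0$.

Call a pair of $L$-invariant pure tensors $(\phi_1,\phi_2)$ *admissible* if:

1. at $v\in R$, the function $\phi_{1v}\otimes\bar\phi_{2v}$ is supported on bases;
2. at inert places, both factors are lattice functions;
3. at $v\in S$, we have $\phi_{1v}(x)=1_{\Omega_v}(T(x))\phi^1(x)$, where $\Omega_v$ is a compact open set of nonsingular matrices with nonzero diagonal entries, the first of valuation $-1$.

We also allow $\phi_2$ to be a finite sum of such tensors, and extend the constructions below additively.

*The section.* We use the freedom in (A1). At an inert place, the operations $\beta$ and $a$ in (7) are finite combinations of translations by $P_G(F_v)$. Apply the same combinations to the standard section of $\phi^{j_1}\otimes\phi^{j_2}$. At almost all places no operation is needed.

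At one place in $R$, convolve along the Siegel unipotent radical of $\mathrm U(n,n)$ to cut the Fourier coefficients down to a compact open set of nonsingular matrices containing $T(\operatorname{supp}\Phi_v)$. This does not change $\Psi(0)$, and it kills all singular coefficients for every $s$.

We use the resulting section or any of its translates under $P_G(\mathbb A_F^{\infty,S})\times1$. Such a translate belongs to the correspondingly translated pair, which is again admissible.

*The integral cycles.* For split $u$, extend $Z_T(\phi)$ to $\mathcal X_u$ by Zariski closure.

For inert $u$, let $\phi_v$ be as in (7). Consider the points of $\mathcal X_u$ equipped with a quasi-homomorphism $x:A_0^r\to A$ of Gram matrix $T$ lying in $\operatorname{supp}\phi^v$. Impose the $\mathcal Y$-condition on the first $j$ components of $xa$, and the $\mathcal Z$-condition on the others. This space is finite and unramified over $\mathcal X_u$, and is locally an intersection of $r$ Cartier divisors. Push forward its intersection class, weighted by $\beta(T)\phi^v(x)$.

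In both cases, call the resulting extension $\mathcal Z_T(\phi)_u$.

**Proposition 6.** *Let $(\phi_1,\phi_2)$ be admissible, let $T_1,T_2$ be nonsingular, and let $g_1,g_2\in G(F_\infty)$. Put $\mathcal Z_{i,u}=\mathcal Z_{T_i}(\phi_i)_u$ and $\mathfrak g_i=\mathfrak g_{T_i}(g_i,\phi_i)$. The cycles $Z_{T_i}(\phi_i)$ are disjoint, and the $(T_1,T_2)$-th Fourier coefficient of $\mathcal E$ is*
$$c\,w_{T_1}(g_1)\overline{w_{T_2}(g_2)}\Big(\sum_{u\nmid\infty}\log q_u\,(\mathcal Z_{1,u}\cdot\mathcal Z_{2,u})+\sum_{u\mid\infty}\int_{X_u}\mathfrak g_1*\bar{\mathfrak g}_2\Big).$$

*Proof.* This is the usual unfolding of [KR]. The coefficient is a sum over nonsingular $T$ with diagonal blocks $T_1,T_2$. Each term is the derivative of a product of local Whittaker functions. The factor at $v$ vanishes at $s=0$ if $V_v$ does not represent $T$. By incoherence there is at least one such $v$, and only those $T$ with exactly one contribute. This place is inert or infinite. The infinite places are handled by (C3).

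For a finite place $u\mid v$, apply condition 1 at a place of $R$ other than $v$. It shows that a common point of the two cycles carries $n$ independent quasi-homomorphisms. So $A$ is $E$-linearly isogenous to $A_0^n$ there. The signature forbids this in characteristic zero, and also in characteristic $p$ when $v$ splits. When $v$ is inert, the point is supersingular.

For inert $v$, (B3) therefore gives
$$\mathcal Z_{1,u}\cdot\mathcal Z_{2,u}=\sum_x\operatorname{Int}(x)\sum_{h\in H(\mathbb A_F^{\infty,v})/L^v}\Phi^v(h^{-1}x).$$
Here $x$ runs over the $\mathrm U(V^u)(F)$-orbits of bases of $V^u$ with diagonal Gram blocks $T_1,T_2$, and $\operatorname{Int}(x)$ is the weighted intersection number on $\mathcal N$. By Witt's theorem and the Hasse principle, these orbits correspond to the $T$ that fail to be represented exactly at $v$.

By (C1), the inner sum is the product of the normalized Whittaker values at the other finite places. By (C2) and Lemma 5, $\log q_u\cdot\operatorname{Int}(x)$ is the normalized derivative at $v$. The operations in (7) affect both sides in the same way. The extra factor $|\det a|_E^{-s}$ on the analytic side is harmless, since the local value at $s=0$ vanishes. ∎

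### Supersingular cycles give theta series

**Lemma 7.** *Let $u$ lie above $v\in S$, and let $C$ be an $r$-cycle supported on $Y^{\rm ss}$. There is a linear combination $\theta_C$ of theta series of $V^u$ such that*
$$\theta_C(\gamma g)=\sum_{T_1}\big(\mathcal Z_{T_1}(\omega(\gamma)\phi_1)_u\cdot C\big)\,w_{T_1}(g)$$
*for all $\gamma\in P_G(\mathbb A_F^{\infty,S})$ and $g\in G(F_\infty)$.*

*Proof.* By linearity and (B3), assume that $C$ is the push-forward of $\tilde C\times\{h\}$ for a projective $r$-dimensional subvariety $\tilde C\subset\mathcal N$. For $x\in(V^u_v)^r$, put
$$\mu(x)=1_{\Omega_v}(T(x))\cdot\big(\mathcal Y(x_1)\mathcal Z(x_2)\cdots\mathcal Z(x_r)\cdot\tilde C\big).$$
The series in the statement is then
$$\sum_{x\in(V^u)^r}\mu(x)\,(\omega(\gamma)\phi_1^v)(h^{-1}x)\,w_{T(x)}(g).$$
It remains to show that $\mu$ is a Schwartz function.

On $\tilde C$, the universal quasi-isogeny and its inverse have bounded denominators. This has two consequences. First, the vectors whose divisors meet $\tilde C$ lie in a fixed lattice, so $\mu$ has bounded support. Second, an open subgroup $\Gamma\subset\mathrm U(V_v^u)$ acts trivially on $\tilde C$.

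Up to isomorphism, the restriction to $\tilde C$ of the line bundle of $\mathcal Z(x_i)$ or $\mathcal Y(x_i)$ therefore depends only on the orbit $O_{E_v}^\times\Gamma x_i$. This orbit is open when $(x_i,x_i)\ne0$, which holds for $T(x)\in\Omega_v$. So $\mu$ is locally constant. ∎

## 6. Proof of the Theorem

**Step 1: choice of test functions.** At $v\in R$, take the functions of Lemma 4, and write $\phi_{2v}=z_v\phi'_{2v}$. Choose $L_v$ to fix both $\phi_{1v}$ and $\phi_{2v}'$. At $v_0$, take both functions to be $z_01_{\Lambda_{v_0}^r}$. At the remaining places outside $S$, take both to be $1_{\Lambda_v^r}$.

At $v\in S$, take $\phi_{1v}=\phi^1-\phi^0$ and $\phi_{2v}=z_v\phi^0$. A Weyl element sends $\phi^0$ to $-q_v^{-1}\phi^1$. Since $\pi_v$ is unitary,
$$\|\mathcal K_v(\phi^1,\phi^0)\|=q_v\,\|\mathcal K_v(\phi^0,\phi^0)\|\neq0.$$
Hence $\mathcal K_v(\phi^1-\phi^0,\phi^0)\ne0$. Note that $\phi^1-\phi^0$ is the restriction of $\phi^1$ to the set where $(x_1,x_1)$ has valuation $-1$.

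By (A2), the operators $z_0$ and $z_v$ for $v\in S$ multiply $\mathcal K$ by nonzero scalars. Since $L'(\frac12,\pi)\ne0$, we obtain $\mathcal K(\phi_1,\phi_2)\ne0$.

By (1), we may translate $\phi_1$ and $\phi_2$ by elements of $P_G(\mathbb A_F^{\infty,S})$ so that this cusp form is nonzero on $G(F_\infty)^2$. It then has a Fourier coefficient
$$\mathcal K(\phi_1,\phi_2)_{T_1^0,T_2}(g_1^0,g_2)\ne0\tag{8}$$
with $T_1^0,T_2$ totally positive and $g_1^0,g_2\in G(F_\infty)$.

At each $v\in S$, the first diagonal entry of $T_1^0$ must have valuation $-1$. Multiply $\phi_{1v}$ by $1_{\Omega_v}(T(x))$ for a small compact open neighbourhood $\Omega_v$ of $T_1^0$. This does not change (8), and it makes the pair admissible. From now on $T_2$ and $g_2$ are fixed.

**Step 2: the assumption to be refuted.** Write $\phi_2=z\phi_2'$ with $z=\prod_{v\in R\cup S}z_v$. By (6), the cycle $Z_{T_2}(\phi_2')$ is homologically trivial. We claim that no $t\in\mathbb T\smallsetminus\mathfrak m$ kills its Chow class. This proves the Theorem, since extension of scalars from $\mathbb Q^{\rm ac}$ to $\mathbb C$ commutes with localization.

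Suppose that some such $t$ does. Replace $\phi_2'$ by $t\phi_2'$. By (A2) and §5, this preserves both (8) and admissibility. Now $Z_{T_2}(\phi_2')=\operatorname{div}f'$ for a $K_1$-chain $f'$. Putting $f=zf'$, we get
$$Z_{T_2}(\phi_2)=\operatorname{div}f .$$

**Step 3: the local differences.** For finite $u$, the difference $C_u=\mathcal Z_{2,u}-\operatorname{div}_{\mathcal X_u}f$ is a vertical cycle of dimension $r$.

- If $u$ lies above $R$, then $C_u=0$ by Proposition 3.
- If $u$ lies above $S$, then $C_u$ is supported on $Y^{\rm ss}$. For the vertical part of $\operatorname{div}f$, this is Proposition 3. For $\mathcal Z_{2,u}$, Lemma 2 shows that every non-supersingular point of the underlying moduli space lies in the closure of its generic fibre. The special fibre of that closure has dimension $r-1$.
- At every other finite $u$, we have $\mathcal Z_{1,u}\cdot C_u=0$. The model is smooth, so this number is the intersection of $C_u$ with the specialization of $Z_{T_1}(\phi_1)$. That cycle is homologically trivial by (6).

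For infinite $u$, the currents $\mathfrak g_2$ and $-\log|f|^2$ are Green currents for the same cycle. Modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$, their difference is a smooth form $\eta_u$. The star product of $\mathfrak g_1$ with $\eta_u$ is the curvature of $\mathfrak g_1$ wedged with $\eta_u$.

None of the $C_u$ or $\eta_u$ depends on $\phi_1$, $T_1$ or $g_1$.

**Step 4: the contradiction.** Subtract the product formula (2) from the bracket in Proposition 6, and sum over $T_1$. Singular $T_1$ contribute to neither side, because of the cutoffs $\Omega_v$ and because $S\ne\emptyset$. Write $\mathcal E_{T_2}$ for the $T_2$-th Fourier coefficient of $\mathcal E$ in the second variable. Step 3, Lemma 7 and (C3) give
$$\mathcal E_{T_2}(g_1,g_2)=c\,\overline{w_{T_2}(g_2)}\Big(\sum_{u\text{ above }S}\log q_u\cdot\theta_{C_u}(g_1)+\sum_{u\mid\infty}\int_{X_u}\theta_u^{\rm KM}(g_1,\phi_1)\wedge\bar\eta_u\Big)$$
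for $g_1\in G(F_\infty)$.

The same argument applies to the translates of $\phi_1$ under $P_G(\mathbb A_F^{\infty,S})$. Both sides are continuous and left $G(F)$-invariant, so (1) extends the identity to all $g_1\in G(\mathbb A_F)$.

By (A3), the right side is orthogonal to $\pi$. The integrals over the compact manifolds $X_u$ commute with integration against a cusp form. By (A1), the projection of the left side to $\pi$ is the $T_2$-th coefficient of $\mathcal K(\phi_1,\phi_2)$, which is nonzero by (8). This contradiction proves the Theorem. ∎
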